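\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Rc}{\check R}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title{Classification of Discretely Holomorphic Parafermions\\ in Generic Loop Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ikhlef and Cardy exhibited discretely holomorphic parafermions in three loop models, at integrable Boltzmann weights. We determine which parafermions of this kind can exist in a loop model with any number of colours and any number of strands per edge, provided no loop weight is twice the cosine of a rational multiple of $\pi$. The spin is forced to take the value predicted by SLE, up to half-integer shifts. With one colour the parafermion has 1, 2 or 4 legs. In general there are at most four colours and exactly eighteen families. We realise all of them, seventeen by weights which are fixed by holomorphicity and satisfy the Yang--Baxter equation.
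\end{abstract}

\section{Introduction}

A function $F$ on the midpoints of the edges of a planar lattice is discretely holomorphic if
\begin{equation}\label{holo}
\sum_{x\in\partial\mathcal P}F(x)\,\delta x=0
\end{equation}
for every plaquette $\mathcal P$, where $\delta x$ is the edge through $x$, traversed anticlockwise. In loop models such functions arise by letting some curves, the \emph{legs}, end at $x$, and weighting them by their winding angle \cite{RC,Sm}. Ikhlef and Cardy \cite{IC} treated three cases on the rhombic lattice: two legs in the Potts model, one leg in the O$(n)$ model, and one leg of each colour in the $C_2^{(1)}$ model. For a particular spin, the linear equations \eqref{holo} then reproduce solutions of the Yang--Baxter equation. They also argued from conformal field theory that an observable of $N$ curves described by SLE$_\kappa$ should have spin
\begin{equation}\label{sle}
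h_{N+1,1}(\kappa)=\frac{N(2N+4-\kappa)}{2\kappa}.
\end{equation}

Later work has explained these examples and added others. A second two-colour model was treated in \cite{IFC}. Alam and Batchelor \cite{AB} derived the Yang--Baxter equation from \eqref{holo} in the Potts and O$(n)$ models. Ikhlef, Weston, Wheeler and Zinn-Justin \cite{IWWZ} identified the observables of those two models with the non-local currents \cite{BF} of quantum affine algebras. Fendley \cite{Fe} defined such currents in braided tensor categories, and gave a criterion which can be tested once the model has been chosen. In the continuum, LeClair, Ludwig and Mussardo \cite{LLM} listed the couplings of minimal models that come from affine Toda theories. In all of this work either the model or the affine algebra is given in advance.

Here neither is given. We ask for which loop weights, numbers of legs and spins there is \emph{some} loop model with a discretely holomorphic parafermion, and we answer this for all generic loop weights. The spin must be given by \eqref{sle}, colour by colour, up to multiples of $N/2$. With one colour, $N$ can be 1, 2 or 4 and nothing else. With several colours, eleven families (including the one-colour ones) correspond to affine Dynkin diagrams, and there are seven more. One of these has three colours and two free loop weights. It is of type $D(2,1;\alpha)$, for which an $R$-matrix was recently computed by Dahiya and Mukhin \cite{DM}. Another involves a cube root of unity and is related to a rank two entry in Heckenberger's list of Nichols algebras \cite{He2}. It gives an eleven-state solution of the Yang--Baxter equation, of which we know no earlier appearance.

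The restriction to generic weights means that $\kappa$ is not rational. It cannot simply be removed, as we show at the end.

The paper is arranged as follows. Section~\ref{s:model} defines the models and states the theorem. In Section~\ref{s:spin} we constrain the spin. In Section~\ref{s:legs} we show that a holomorphic current has an antiholomorphic partner, and deduce the list. In Section~\ref{s:exist} we construct a model for every entry.

\section{The general loop model on the square lattice}\label{s:model}

Draw the lattice diagonally, so that each plaquette is a rhombus with angle $\alpha$ at its left corner, and direct all edges from left to right. There are $k$ colours and a finite set of edge states. Each state specifies how many strands of each colour cross the edge; different states may specify the same numbers. A \emph{tile} consists of a state on each side of a plaquette and, for each colour, a non-crossing pairing of the strands. Different colours cross freely. Tiles have arbitrary complex weights, which may depend on $\alpha$ and need have no symmetry. A closed loop of colour $c$ has weight
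\[
n_c=-q_c-q_c^{-1},\qquad q_c\in\C^\times\ \text{not a root of unity}.
\]

Fix integers $N_c\ge1$ and complex numbers $s_c$. Put $N=(N_1,\dots,N_k)$ and $s=\sum_cs_c$. A \emph{defect} is a thin tile inserted along an edge, with a state on either side. In it, $N_c$ strands of colour $c$ end at the midpoint, in a fixed direction relative to the edge. We give weights to finitely many defects, the same for all edges and all $\alpha$. The parafermion of spin $s$ is
\[
F(x)=\sum_G{\rm weight}(G)\,\exp\Big(-i\sum_c\frac{s_c\theta_c}{N_c}\Big).
\]
The sum is over configurations in which $N_c$ legs of each colour run from fixed boundary points to a defect at $x$, and $\theta_c$ is their total anticlockwise winding. Following the method of \cite{IC}, we require \eqref{holo} separately for every \emph{external connectivity}. This means every choice of the states just outside the plaquette, and every way of joining their strands to each other and to the boundary points.

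\subsection*{The vertex form}

Let $U=\bigotimes_cU_{q_c}(sl_2)$, with $K_c=q_c^{H_c}$ and
\begin{equation}\label{U}
[E_c,F_d]=\delta_{cd}(K_c-K_c^{-1}),\quad
\Delta E_c=E_c\ot1+K_c\ot E_c,\quad
\Delta F_c=F_c\ot K_c^{-1}+1\ot F_c .
\end{equation}
We include in $U$ all the elements $\prod_ct_c^{H_c}$. Modules are finite-dimensional and graded by the \emph{weight} $(H_1,\dots,H_k)\in\Z^k$. We write $V_\lambda$ for the simple module of highest weight $\lambda$. The weight $\beta_c$ of $E_c$ is twice the $c$th unit vector, and we set $\beta_0=-N$.

Orient the strands, and give a curve of colour $c$ that turns through $\theta$ the factor $(-q_c)^{\theta/2\pi}$. A strand then becomes the two-dimensional module. The edge states span a $U$-module $V$, and the tile weights become an operator $\Rc\in\End_U(V\ot V)$ acting upwards. Every such operator comes from tile weights, because Temperley--Lieb diagrams span the $U_q(sl_2)$-linear maps. We also allow projectors on the edges, that is, we may replace $V$ by a direct summand. Thus $V$ can be any $U$-module.

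Draw a cut leftwards from the defect to the boundary. Give a strand crossing it upwards or downwards the factor $\tau_c^{\pm1}$, where
\[
\tau_c=-q_c\,e^{2\pi is_c/N_c},\qquad T=\prod_c\tau_c^{H_c}.
\]
The defect becomes an operator $J\in\End V$ of weight $\beta_0$. Every operator of that weight which commutes with the $F_c$ comes from a defect, since it is the lowest component of a $U$-linear map $V_N\ot V\to V$.

The weight $n_c$ fixes $q_c$ only up to inversion. We choose $q_c$ so that
\begin{equation}\label{choice}
e^{4\pi is_c/N_c}\ne q_c^m\quad\text{for all integers }m>0 .
\end{equation}
This is possible because $q_c$ is not a root of unity. The next lemma extends the dictionary of \cite{IWWZ}; its spanning statement is close to results of \cite{MS}.

\begin{lemma}\label{l:vertex}
Equation \eqref{holo} holds for all external connectivities if and only if
\begin{equation}\label{DH}
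\Rc\,(J\ot1+z\,T\ot J)=(z\,J\ot1+T\ot J)\,\Rc,\qquad z=e^{i(1-s)\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Flatten the edges, and let $\theta_c'$ be the winding in the flattened picture. Then $\theta_c=\theta_c'+N_c\varphi$, where $\varphi=\pm\alpha/2$ is the direction of the edge carrying the defect. The net upward flux of the legs of colour $c$ through the cut is $-\theta'_c/2\pi$ plus a constant. So their vertex weight is a constant times $e^{-is_c\theta_c'/N_c}$. A closed loop cannot surround the defect, as it would meet a leg of its own colour. It therefore has no net flux and keeps the weight $n_c$. What remains of the winding factor, together with $\delta x$, is $\pm e^{i(1-s)\varphi}$. Hence the contribution of an external connectivity to \eqref{holo} is, up to a non-zero factor, the linear form defined by that connectivity applied to the difference of the two sides of \eqref{DH}.

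It remains to see that these forms separate operators of weight $\beta_0$. It suffices to treat one colour. Bend the lower strands upwards round the right of the plaquette. We obtain a vector $v\in(\C^2)^{\ot m}$ of weight $-N$, which we suppose killed by all the forms. If $m=N$, then $v=0$. If $m>N$, then by induction on $m$, $v$ is killed by the arc joining any two cyclically adjacent strands. The $m-1$ arcs avoiding the cut give $v(\cdots-+\cdots)=q^{-1}v(\cdots+-\cdots)$. So all components are non-zero multiples of one of them, and $v(-,u,+)=q^{1-m}v(+,u,-)$. The last arc turns through $3\pi$ and crosses the cut, and gives $\tau^2v(-,u,+)=q^3v(+,u,-)$. By \eqref{choice}, $\tau^2\ne q^{m+2}$, so $v=0$.
\end{proof}

Equation \eqref{DH} has trivial solutions, such as $\Rc=1$ when $s=1$, or any $\Rc$ when $J=0$. We assume $s\ne1$. We call $J$ \emph{triangular} if $V$ has a flag of $U$-submodules $0=V^0\subset\dots\subset V^r=V$ with $JV^j\subset V^{j-1}$. A \emph{holomorphic model} is one in which $J$ is not triangular, and \eqref{DH} holds with an invertible $\Rc$ for infinitely many $\alpha\in(0,\pi)$.

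\begin{theorem}
Put $\zeta=\prod_c\tau_c^{-N_c}$. A holomorphic model with the data $(n_c,N_c,s_c)$ exists if and only if
\begin{equation}\label{spin}
\tau_c^2=q_c^{-N_c}\quad\text{for every }c,
\end{equation}
and, up to a permutation of the colours, one of the following holds.
\begin{itemize}
\item[(A)] There are integers $\ell_c\ge1$ with $\sum_c\ell_cN_c=4$ and $q_c^{2N_c}=\zeta^{\ell_c}$.
\item[(B)] $\zeta=-1$, and either $N$ is one of $(1,1)$, $(2,1)$, $(2,2)$, $(1,1,1)$; or $N=(2,1,1)$ and $q_2=q_3$; or $N=(1,1,1,1)$ and $q_1^2=q_2^2=q_3^{-2}=q_4^{-2}$.
\item[(C)] $\zeta$ is a primitive cube root of unity and $N=(1,1)$.
\end{itemize}
Apart from the entry $N=(1,1)$ of (B), the model can be chosen so that \eqref{DH} determines $\Rc=\Rc(z)$ up to a scalar for generic $z$, and this solution is rational in $z$ and satisfies
\begin{equation}\label{YB}
\Rc_{12}(y)\Rc_{23}(xy)\Rc_{12}(x)=\Rc_{23}(x)\Rc_{12}(xy)\Rc_{23}(y).
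\end{equation}
\end{theorem}

With $q_c=e^{-4\pi i/\kappa_c}$, condition \eqref{spin} reads $s_c\in h_{N_c+1,1}(\kappa_c)+\frac12N_c\Z$. It implies $\zeta^2=\prod_cq_c^{N_c^2}$, so (B) and (C) impose a relation between the loop weights, and need $k\ge2$. The eleven solutions of (A) follow. Each is named after the affine Cartan matrix with $a_{c0}=-N_c$, $a_{0c}=-\ell_c$ and no other off-diagonal entries.
\[
\begin{array}{ccc|ccc}
N&\ell&&N&\ell&\\ \hline
(2)&(2)&A_1^{(1)}&(3,1)&(1,1)&G_2^{(1)}\\
(1)&(4)&A_2^{(2)}&(1,1)&(3,1)&D_4^{(3)}\\
(1,1)&(2,2)&C_2^{(1)}&(2,1,1)&(1,1,1)&B_3^{(1)}\\
(4)&(1)&A_2^{(2)}&(1,1,1)&(2,1,1)&A_5^{(2)}\\
(2,1)&(1,2)&A_4^{(2)}&(1,1,1,1)&(1,1,1,1)&D_4^{(1)}\\
(2,2)&(1,1)&D_3^{(2)}&&&
\end{array}
\]
The first three entries on the left are those of \cite{IC}.

\section{The spin of the parafermion}\label{s:spin}

Let $\cA$ be the Hopf algebra obtained by adjoining to $U$ a generator $J$ of weight $\beta_0$, with $\Delta J=J\ot1+T\ot J$. For an $\cA$-module $Y$, let $Y(z)$ be $Y$ with $J$ multiplied by $z$. We regard $U$-modules as $\cA$-modules with $J=0$. Let $\Phi=\ad(U)J$, and let $P$ be the unital subalgebra generated by $\Phi$. For $\phi\in\Phi$ we have $\Delta\phi\in\phi\ot1+U\ot\Phi$. So if $M$ is a $U$-module, $P$ acts on $Y\ot M$ through the first factor only, and $Y\mapsto M\ot Y$ is an exact functor on $P$-modules.

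In a holomorphic model $V(1)\ot V(z)\cong V(z)\ot V(1)$ for infinitely many $z$. Traces are polynomial in $z$, so
\begin{equation}\label{star}
V(1)\ot V(z)\ \text{and}\ V(z)\ot V(1)\ \text{have the same $P$-composition factors for all }z\in\C .
\end{equation}
Call the data $(q_c,\tau_c,N_c)$ \emph{admissible} if \eqref{star} holds for some $V$ on which $J$ is not triangular. This is all we shall use. We may replace $V$ by the direct sum of its composition factors, and we still have $J\ne0$.

Call an $\cA$-module \emph{basic} if it is simple over $P$.

\begin{lemma}\label{l:basic}
Every simple $\cA$-module $Y$ has the form $X\ot M$, with $X$ basic and $M$ a simple $U$-module. A basic module is determined by its annihilator in $P$.
\end{lemma}

\begin{proof}
The image $B$ of $P$ in $\End Y$ is stable under $\ad U$. Its radical $\mathfrak r$ is graded; say $\mathfrak r^m=0$. Let $D$ be $\ad E_c$ or $\ad F_c$. For homogeneous $x_j\in\mathfrak r$, the $q$-Leibniz rule shows that $0=D^m(x_1\cdots x_m)$ is congruent modulo $\mathfrak r$ to a non-zero multiple of $Dx_1\cdots Dx_m$. So the ideal $\mathfrak r+D\mathfrak r$ is nilpotent, and $D\mathfrak r\subset\mathfrak r$. Then $\mathfrak rY$ is a proper submodule, whence $\mathfrak r=0$. A central idempotent $e$ of $B$ has weight zero, and $De=2eDe$ forces $De=0$. Thus $e$ commutes with $U$, so $B$ is simple.

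Write $Y=X\ot M$ with $B=\End X$. The grading of $B$ comes from one of $X$, unique up to a shift, and $M$ inherits a grading. For each colour write $K=K_X\ot K_M$. The commutators with $K_X^{-1}E$ and with $FK_M$ preserve $B$, and derivations of $B$ are inner. Hence
\[
E=E_X\ot1+K_X\ot E_M,\qquad F=F_X\ot K_M^{-1}+1\ot F_M,
\]
with homogeneous terms. Substitute this in the relations of $U$. Comparing weights, generators of different colours commute on $X$ and on $M$. Also $[E_X,F_X]=gK_X-K_X^{-1}$ and $[E_M,F_M]=K_M-gK_M^{-1}$ for a scalar $g$. The trace over a string of $F_X$ descending from a highest vector gives $g\in q^{2\Z}$, so a shift of the grading makes $g=1$. This proves the first statement. The same construction recovers the action of $U$ on $X$ from its adjoint action on $B=P/{\rm Ann}\,X$, which proves the second.
\end{proof}

Let $\cS$ be the finite set of basic modules occurring in $V$. Call a $U$-module \emph{even} if its weights lie in $2\Z^k$.

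\begin{lemma}\label{l:res}
For admissible data the following hold.
\begin{itemize}
\item[(i)] If $X\in\cS$ and $M$ is even, then $M\ot X$ is a direct sum of copies of $X$ over $P$.
\item[(ii)] There are integers $b_c\ge0$ and $a_c=N_c+b_c$ such that $\tau_c^2=q_c^{-a_c-b_c}$, and such that $(\ad E_c)^{a_c+1}J$ and $(\ad F_c)^{b_c+1}J$ vanish on $V$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\mathcal M$ be the set of simple summands of tensor powers of $V(0)$. Since $J\ne0$, every colour acts non-trivially on $V$, so $\mathcal M$ contains all simple even modules. By \eqref{star} at $z=0$, the $P$-factors of $V(0)\ot V$ are those of $V$, repeated $\dim V$ times. So for $X\in\cS$ and $M\in\mathcal M$, the $P$-factors of $M\ot X$ lie in $\cS$. We show by induction on $d=\dim X$ that they have dimension $d$.

By the induction hypothesis, the $P$-factors of $V$ of dimension less than $d$ already account for all such factors of $V(0)\ot V$. So $V(0)\ot{}$ preserves the property that all factors have dimension at least $d$, and hence so does $M\ot{}$. Now let all components of the highest weight of $M$ be large. If $X'\ot M'$ is an $\cA$-composition factor of $M\ot X$, the highest weights of $M$ and $M'$ differ by a bounded amount, so $\dim M'/\dim M$ is close to 1. As $\dim X'\ge d$, there is room for only one factor. Thus $M\ot X\cong X'\ot M'$ and $\dim X'=d$.

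Applying this twice, for large $M,\tilde M\in\mathcal M$ the $P$-module $M\ot\tilde M\ot X$ is a direct sum of copies of one $X''$ of dimension $d$. Every member of $\mathcal M$ is a summand of such an $M\ot\tilde M$, which completes the induction. For a simple even module we can take $\tilde M=M$. Then $M\ot M$ also contains the trivial module, so $X''=X$.

(ii) Fix a colour and an $X\in\cS$ on which $J\ne0$. The elements $\phi_m=(\ad E)^mJ$ satisfy
\[
\Delta\phi_m=\phi_m\ot1+\sum_{i=0}^m\binom mi_{q^2}\prod_{j=i}^{m-1}(1-q^{2j-N}\tau^2)\;E^{m-i}K^iT\ot\phi_i .
\]
Let $a$ be maximal with $\phi_a\ne0$ on $X$. By (i), $\phi_{a+1}$ vanishes on $V_2\ot X$. The terms have different weights in the first factor, so the term $i=a$ vanishes. This gives $\tau^2=q^{N-2a}$. The same argument with $FK$ in place of $E$ gives $\tau^2=q^{-N-2b}$, where $b$ is maximal with $(\ad F)^bJ\ne0$ on $X$. Hence $a=N+b$, and neither depends on $X$.
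\end{proof}

Condition \eqref{spin} says that $b_c=0$. We shall prove it at the end of the next section, after reducing the case $b_c>0$ to a model with more colours.

\begin{lemma}\label{l:unfold}
Suppose that admissible data have a colour with $b>0$. Replace it by two colours, with $(q,N)$ equal to $(q,a)$ and $(q^{-1},b)$. There is a choice of $\tau$ for these two colours, satisfying \eqref{spin}, for which the new data are admissible.
\end{lemma}

\begin{proof}
The other colours play no role, and we omit them. The module generated by a vector of weight $b-a$ that is killed by $E^{a+1}$ and $F^{b+1}$ is a quotient of $V_a\ot V_b$, the generator being lowest $\ot$ highest \cite[\S23.3]{Lu}. So we may take $\Phi=V_a\ot V_b$, take for $P$ its tensor algebra, and regard a module as a $U$-linear map $\Phi\ot Y\to Y$. Tensor products are defined by the unique $U$-linear map $\sigma_Y:\Phi\ot Y\to Y\ot\Phi$ sending $J\ot y$ to $Ty\ot J$. Since $\tau=\pm q^{-(a+b)/2}$, this map passes $V_a$ over $Y$ and $V_b$ under $Y$, and applies $(\pm1)^H$ to $Y$.

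Let $\cC$ be the braided category of $U_q(sl_2)$-modules. The same category with the reverse braiding, $\cC^{\rm rev}$, is equivalent to that of $U_{q^{-1}}(sl_2)$-modules. Laying one diagram over another gives an exact, faithful, dimension-preserving monoidal functor
\[
\Psi:\cC\boxtimes\cC^{\rm rev}\to\cC,\qquad A\boxtimes A'\mapsto A\ot A'
\]
(see \cite{Mu}). It sends $\Phi'=V_a\boxtimes V_b$ to $\Phi$. It sends the braiding of $\Phi'$, with the sign $\pm$ included in both colours, to $\sigma$. This defines the new data. Thus $\Psi$ takes modules for the new data to modules for the old, preserves tensor products, and satisfies $\Psi(P')=P$.

A module is basic exactly when $P\to X\ot X^*$ is onto, and it is then determined by the kernel. So $\Psi$ sends distinct basic modules to distinct basic modules. By Lemma~\ref{l:basic} it preserves the multiplicities of $P$-factors. It therefore suffices to show that each $X\in\cS$ is in the image of $\Psi$, for then $V=\Psi(V')$ and $V'$ satisfies \eqref{star}.

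By Lemma~\ref{l:res}(i), $I={\rm Ann}\,X$ is stable under the matrix coefficients of $\sigma_M:P\ot M\to M\ot P$ for all even $M$. On a summand $A\ot A'$ of $\Psi(P')$, for vectors $v,v'$ of weights $\lambda,\lambda'$, this map has the form
\[
v\ot v'\ot y\mapsto\sum_{i,j\ge0}c_{ij}\,E^iF^jq^{(\lambda-\lambda'+m_{ij})H/2}y\ot F^iv\ot E^jv'.
\]
Here the $m_{ij}$ are fixed integers, and the $c_{ij}\ne0$ depend only on $i,j,\lambda,\lambda'$. The monomials $E^iF^jq^{mH/2}$ are linearly independent on the even modules. The terms $i=j=0$ show that $I$ is graded by $\lambda-\lambda'$, as well as by $\lambda+\lambda'$. The terms $i+j=1$ then show that $I$ is stable under $F\ot1$ and $1\ot E$. It is also stable under $\Delta E$ and $\Delta F$, hence under $U\ot U$. So $I=\Psi(I')$ for an ideal $I'$ of $P'$ in $\cC\boxtimes\cC^{\rm rev}$. If $X'$ is a basic factor of $P'/I'$, then $\Psi(X')$ is basic and killed by $I$, so it is $X$.
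\end{proof}

\section{The number of legs}\label{s:legs}

Until the last paragraph of this section we consider admissible data that satisfy \eqref{spin}. Put $E_0=J$ and $K_0=T$. Indices $i,j$ now run over $0,\dots,k$, and $c,d$ over $1,\dots,k$. By Lemma~\ref{l:res}, $[E_0,F_c]=0$. We have $K_iE_jK_i^{-1}=\chi_{ij}E_j$, where
\[
\chi_{00}=\zeta,\qquad\chi_{0c}=\chi_{c0}=q_c^{-N_c},\qquad\chi_{cd}=q_c^{2\delta_{cd}} .
\]
This matrix is symmetric, so $\chi(\beta_i,\beta_j)=\chi_{ij}$ defines a bicharacter on the lattice $Q\subset\Z^k$ generated by the $\beta_i$.

Consider a finite-dimensional graded space $X$ with weights in a coset $\lambda_0+Q$, on which non-zero operators $E_c,F_c$ satisfy the commutation relations in \eqref{U}. A \emph{pair} of weight $\gamma\in Q\setminus\{0\}$ consists of operators $e,f$ of weights $\gamma,-\gamma$ with $[e,f]=K-L$. Here $K$ and $L$ are scalar multiples, not both zero, of the diagonal operators $\chi(\gamma,\lambda-\lambda_0)$ and $\chi(\gamma,\lambda-\lambda_0)^{-1}$. The pair is \emph{generic} if $p=\chi(\gamma,\gamma)$ is not a root of unity.

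\begin{lemma}\label{l:sl2}
For a generic pair, both $K$ and $L$ are non-zero. There are integers $\ell_c\ge0$, vanishing exactly when the component $\gamma_c$ does, such that
\begin{equation}\label{four}
q_c^{2|\gamma_c|}=p^{\ell_c},\qquad\sum_c\ell_c|\gamma_c|=4 .
\end{equation}
\end{lemma}

\begin{proof}
Take a weight vector $v$ with $ev=0$, and let $l$ be maximal with $f^lv\ne0$. The trace of $[e,f]$ on the span of the $f^jv$ vanishes, which gives $Kv=p^lLv$. So $K,L\ne0$, and after rescaling $e,f$ generate an action of $U_{\sqrt p}(sl_2)$. Its integrality gives $\chi(\gamma,\lambda)^2=p^{h(\lambda)}$, with $h(\lambda)\in\Z$, for every difference $\lambda$ of weights of $X$. This applies to $\beta_c$, for which $\chi(\gamma,\beta_c)=q_c^{\gamma_c}$. The function $h$ is linear and $h(\gamma)=2$, so $\sum_ch(\beta_c)\gamma_c=4$.

The reflections $\lambda\mapsto\lambda-h(\lambda)\gamma$ and $\lambda\mapsto\lambda-\lambda_c\beta_c$ preserve the finite set of weight differences, which spans $\mathbb R^k$. So they are orthogonal for some Euclidean product. Then $h(\beta_c)$ and $\gamma_c$ both have the sign of the product of $\gamma$ with $\beta_c$. Put $\ell_c=|h(\beta_c)|$.
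\end{proof}

The next lemma supplies the antiholomorphic partner of $J$.

\begin{lemma}\label{l:F0}
Let $X\in\cS$, with $J\ne0$ on $X$. There is an operator $F_0$ on $X$, commuting with all the $E_c$, such that $(E_0,F_0)$ is a pair.
\end{lemma}

\begin{proof}
Let $\cB$ be the free algebra on $E_0,\dots,E_k$. Its image contains that of $P$, so it maps onto $\End X$. Let $I$ be the kernel. Define derivations $\partial_i^\pm:\cB\to\End X$ by $\partial_i^\pm E_j=\delta_{ij}K_i^{\pm1}$. We must show that some non-trivial combination of $\partial_0^+$ and $\partial_0^-$ is inner. Suppose that none is.

A derivation is inner exactly when it vanishes on $I$, and on $I$ it is a bimodule map. So the image of $I$ under all the $\partial_i^\pm$ together is $\End X\ot\Lambda$, where $\Lambda\subset\C^{2k+2}$ is the annihilator of the inner combinations. Since the weights $\beta_i$ are distinct, $\Lambda$ splits as a direct sum over $i$. By Lemma~\ref{l:sl2}, $\partial_c^+$ is not inner. Hence there are $x_0,\dots,x_k\in I$ with
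\begin{equation}\label{xi}
\partial_j^+x_i=\delta_{ij},\qquad\partial_j^-x_0=0\qquad\text{for all }i,j .
\end{equation}
Choose $y\in\cB$ acting as 1 on $X$, and as 0 on all the other simple $\cB$-modules among the $X'(\pm1)$, $X'\in\cS$. Replace $x_i$ by $y^2x_i$. This preserves \eqref{xi}.

Over the $E_i$ and $K_i$, a module $X'\ot M$ is filtered by $\dim M$ copies of $X'$ with shifted gradings. So $P$-factors determine $\cB$-factors, and \eqref{star} holds for $\cB$. It still holds when $V$ is replaced by the direct sum $W$ of these shifted copies. Conjugation by $t^{\sum_cH_c}$ turns $W(t^{2+\sum_cN_c})$ into $W$ with every $E_i$ multiplied by $w=t^2$. In the second tensor product of \eqref{star}, exchange the factors and conjugate by $\prod_cq_c^{-H_c\ot H_c/2}$. For odd $N_c$ we choose the square root so that $\tau_c=q_c^{-N_c/2}$. We find that the representations
\[
\rho_+(E_i)=E_i\ot1+w\,K_i\ot E_i,\qquad
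\rho_-(E_i)=E_i\ot\epsilon_i+w\,\epsilon_iK_i^{-1}\ot E_i
\]
of $\cB$ on $W\ot W$ have the same composition factors. Here $\epsilon_c=1$, and $\epsilon_0$ is a sign which is constant on each summand of $W$.

As $w\to0$, all the $\rho_\pm(x_i)$ are $O(w)$, and $\rho_-(x_0)=O(w^2)$ by \eqref{xi} and the choice of $y$. Where the first factor is a copy of $X$, the operator $w^{-1}\rho_+(x_i)$ tends to a non-zero multiple of $1\ot E_i$.

The non-empty words span a non-zero ideal of $\End X$, so one of them, $E_{i_1}\cdots E_{i_r}$, has non-zero trace on $X$. It has weight zero and therefore contains $E_0$. Put $x=x_{i_1}\cdots x_{i_r}$. Then $w^{-r}\rho_-(x)$ tends to zero, while $w^{-r}\rho_+(x)$ has a limit which is not nilpotent. But they have the same characteristic polynomial.
\end{proof}

Call two pairs \emph{orthogonal} if $[e,f']=[e',f]=0$. The pairs $(E_i,F_i)$ on $X$ are mutually orthogonal. New pairs are produced by the $q$-commutators used in \cite{He1}. Given orthogonal pairs of weights $\gamma,\gamma'$, put $p=\chi(\gamma,\gamma)$, $t=\chi(\gamma,\gamma')$, $e_0=e'$, $f_0=f'$ and
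\[
e_{m+1}=ee_m-p^mt\,e_me,\qquad f_{m+1}=ff_m-p^mt\,f_mf .
\]
Let $A_m=(1+p+\dots+p^{m-1})(t-p^{1-m}t^{-1})$ and $C_m=\prod_{j=1}^mp^{j-1}tA_j$. Induction on $m$ gives
\begin{equation}\label{br}
\begin{aligned}
{}[e_m,f]&=A_me_{m-1}L,& [e,f_m]&=-A_mf_{m-1}K,\\
[e_m,f_{m-1}]&=-C_meK^{m-1}K',\quad& [e_m,f_m]&=C_m(K^mK'-L^mL'),
\end{aligned}
\end{equation}
and also $[e',f_1]=C_1fL'$. So if $C_m\ne0$ we obtain a pair of weight $\gamma'+m\gamma$. (The right side cannot vanish: among the $(E_i,F_i)$, either all the $K$ or all the $L$ are non-zero, and this is inherited.) If a third pair, of weight $\gamma''$, is orthogonal to both, the first line of \eqref{br} shows that the pairs of weights $\gamma'+\gamma$ and $\gamma''+\gamma$ are orthogonal.

\subsection*{Proof of necessity}

If $\zeta$ is not a root of unity, \eqref{four} for $(E_0,F_0)$ is case (A). If $\zeta=1$, the trace of $[E_0,F_0]$ on each eigenspace of $K_0$ shows that $K_0^2$ is a scalar, contradicting $\chi_{0c}^2\ne1$. So let $\zeta$ have finite order $r\ge2$.

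For $1\le m<r$ there is a pair of weight $\beta_c+m\beta_0$, with $p=\zeta^{m^2}q_c^{2-2mN_c}$. Its component in colour $c$ is $2-mN_c$. If $mN_c\ge3$, \eqref{four} would make $q_c$ a root of unity. Hence $(r-1)N_c\le2$ for all $c$, which leaves three cases.

\emph{Case $r=3$.} All $N_c$ equal 1. The weight $\beta_c+2\beta_0$ has component $-2$ in each colour $d\ne c$, and $p=\zeta q_c^{-2}$. So $k$ is 2 or 3. If $k=3$, then $q_2^4=\zeta q_1^{-2}$ and $q_1^4=\zeta q_2^{-2}$, which is impossible. This is (C).

\emph{Case $r=2$, with $N_1=2$.} The weight $\beta_0+\beta_1$ gives $q_d^{2N_d}=(-q_1^{-2})^{\ell_d}$ for $d\ge2$, and $\sum_{d\ge2}\ell_dN_d=4$. If $N_2=2$, we have likewise $q_1^4=(-q_2^{-2})^{\ell'}$, so $\ell_2\ell'=4$. Both factors are at most 2, so $\ell_2=2$ and $N=(2,2)$.

Otherwise $N_d=1$ for all $d\ge2$. Suppose that some $\ell_d=1$. The orthogonal pairs of weights $\beta_0+\beta_1$ and $\beta_0+\beta_d$ have $t^2=-q_1^{-2}$. They produce a pair with $\gamma_1=-2$ and $p=-q_1^{-4}$, contradicting \eqref{four}. So the $\ell_d$ are $(4)$ or $(2,2)$. The first possibility is $N=(2,1)$. In the second, $q_2^2=q_1^{-4}$ and $\zeta^2=q_1^4q_2q_3=1$ give $q_2=q_3$.

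\emph{Case $r=2$, with all $N_c=1$.} Here $\prod_cq_c=1$, and $k=2,3$ are in (B). Let $k\ge4$. The pairs of weights $\beta_0+\beta_c$ are mutually orthogonal, with $p=-1$ and $t^2=(q_cq_d)^{-2}$. The numbers $q_1q_2$, $q_1q_3$, $q_2q_3$ cannot all be roots of unity; say $q_1q_2$ is not. The weight $2\beta_0+\beta_1+\beta_2=(0,0,-2,\dots,-2)$ has $p=(q_1q_2)^{-2}$. By \eqref{four}, $k=4$ and $q_3^4=q_4^4=(q_3q_4)^2$. So $q_3^2=q_4^2$, and by symmetry $q_1^2=q_2^2$. Therefore $q_1^2q_3^2=\pm1$.

If the sign were negative, there would be orthogonal pairs of weights $2\beta_0+\beta_1+\beta_2$ and $2\beta_0+\beta_1+\beta_3$, with $t^2=q_1^{-4}$. They would produce a pair of weight $(0,-2,-2,-4)$ with $p=-q_1^{-8}$, contradicting \eqref{four}. So we have the last entry of (B).

Finally, take arbitrary admissible data, and suppose that some $b_c>0$. Apply Lemma~\ref{l:unfold} to every such colour. We obtain an entry of the list containing two colours with $q_cq_d=1$ and $N_c\ne N_d$. In (A), this would give $\zeta^{\ell_cN_d+\ell_dN_c}=1$, and $q_c$ would be a root of unity. In (B), unequal $N_c$ occur only for $(2,1)$, where $q_2=q_1^{-4}$, and for $(2,1,1)$, where $q_2=q_3=\pm q_1^{-2}$. In (C) they do not occur. So there is no such entry, and \eqref{spin} holds. This completes the proof of necessity.

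\section{The integrable loop models}\label{s:exist}

Fix data in the list. The entry $N=(1,1)$ of (B) is excluded until the last subsection. A \emph{double module} is a finite-dimensional $Q$-graded space with operators $E_i,F_i$ of weights $\pm\beta_i$ such that
\[
[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1}),\qquad K_i=\chi(\beta_i,\cdot).
\]
Tensor products and duals are defined by the coproduct in \eqref{U}. We call the module \emph{non-trivial} if it has a non-zero weight. Then some $E_c\ne0$, so $K_0^2\ne1$, so $E_0\ne0$, and so all the $E_i$ are non-zero.

\begin{lemma}\label{l:R}
Let $X$ be a non-trivial simple double module. Suppose that $X^*\cong X$, or that $\vartheta=\zeta^2\prod_cq_c^{2N_c}$ is not a root of unity. Then $V=X$ and $J=E_0$ define a holomorphic model with all the properties stated in the theorem.
\end{lemma}

\begin{proof}
\emph{Step 1: $X$ is simple under the $E_i$ alone.} (For quantum affine algebras compare \cite{Bo}.) By \eqref{br} there are generic pairs whose weights have no positive component, and whose supports cover all the colours. Take $\beta_0$ in (A), and the $\beta_c+2\beta_0$ in (C). In (B) take $\beta_0+\beta_c$ whenever $N_c=2$. Take also $2\beta_0+\beta_c+\beta_d$, where $\{c,d\}$ is $\{1,2\}$ for $(2,1)$, is $\{2,3\}$ for $(2,1,1)$, is arbitrary for $(1,1,1)$, and is $\{1,2\}$ or $\{3,4\}$ for $(1,1,1,1)$.

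Let $X'$ be a graded subspace stable under the $E_i$, and let $\nu$ be the sum of its weights with multiplicity. For a generic pair, $e^j$ maps the part of $X'$ with $h=-j$ injectively into the part with $h=j$. So $h(\nu)\ge0$. If equality holds, these maps are bijective, $X'$ is a sum of complete strings, and $fX'\subset X'$. The pairs $(E_c,F_c)$ give $\nu_c\ge0$, and those just listed give $\sum_c\ell_c\nu_c\le0$. Hence $\nu=0$, and $X'$ is stable under all these $f$. By the formulas for $[e,f_m]$ and $[e',f_1]$ it is stable under $F_0$. So $X'$ is $0$ or $X$. A finite-dimensional graded-simple module for a lattice grading is simple, which proves the claim. The same argument applies to the $F_i$.

\emph{Step 2: existence of $\Rc$.} We use the following standard facts; see \cite[\S\S1.2, 3.1, 4.1]{Lu}, and \cite{He1,AY} for general $\chi$. Let $\cI^+$ and $\cI^-$ be the kernels of the Drinfeld pairing between the free algebras on the $E_i$ and on the $F_i$. They are homogeneous in each letter, contain $[E_c,E_d]$ and $[F_c,F_d]$ respectively, and generate Hopf ideals. We have $[\cI^+,F_i]\subset\cI^+K_i+\cI^+K_i^{-1}$, and symmetrically. On modules killed by $\cI^\pm$, the two coproducts are intertwined by the universal $R$-matrix, which is $\chi$ times the sum over dual bases of the two quotients.

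Suppose that $\cI^+$ does not kill $X$, and let $x\in\cI^+$ be homogeneous of least length with $x\ne0$ on $X$. It commutes with the $F_i$, so by Step~1 it is a non-zero scalar and has weight zero. Modulo shorter elements of $\cI^+$ we have $\Delta x=x\ot1+1\ot x$. So the antipode satisfies $Sx=-x$ and $S^2x=x$ on $X$. The first equation is impossible if $X^*\cong X$. Since $S^2E_i=\chi_{ii}^{-1}E_i$, and the degree of $x$ is proportional to $(2,N_1,\dots,N_k)$, the second makes $\vartheta$ a root of unity. So $\cI^+$ kills $X$, and likewise $\cI^-$.

In particular $X$ is a $U$-module, and $J$ is not triangular by Step~1. The universal $R$-matrix on $X(1)\ot X(z)$ gives a $U$-linear solution of \eqref{DH} as a formal power series in $z$. Its constant term is the braiding of $U$-modules.

\emph{Step 3: uniqueness and the Yang--Baxter equation.} We follow Jimbo's argument \cite{Ji}, with the notation of Lemma~\ref{l:F0}. If $\partial_0^+$ were inner, there would be a pair $(E_0,F_0')$ with $L=0$, orthogonal to the $(E_c,F_c)$. The generic pairs of Step~1, built from it, would have $L=0$, contrary to Lemma~\ref{l:sl2}. So no $\partial_i^+$ is inner, and there are $x_i\in I$ with $\partial_j^+x_i=\delta_{ij}$.

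Let $Y$ be a graded simple $\cB$-module. On $X\ot Y$, the limits of $\rho_+(\cB)$ and $w^{-1}\rho_+(x_i)$ as $w\to0$ are $\End X\ot1$ and $1\ot E_i$. These generate $\End(X\ot Y)$, so $\rho_+$ is simple for generic $w$. Hence $X(z_1)\ot X(z_2)$ and $X(z_1)\ot X(z_2)\ot X(z_3)$ are generically simple.

The solutions of \eqref{DH} over $\C(z)$ therefore form a line. We normalise the rational solution so that $\Rc(0)$ is the braiding; it is then generically invertible. The two sides of \eqref{YB} intertwine the same two simple modules, so they are proportional. Taking determinants, the ratio is a root of unity, and hence constant. At $x=y=0$ it equals 1, by the braid relation.
\end{proof}

It remains to find the modules. We may ignore the signs of the $\chi_{0c}$. Indeed, suppose that $\chi'$ is a symmetric bicharacter on $Q$ which differs from $\chi$ only in these signs. A double module for $\chi'$ becomes one for $\chi$ when $E_0$ is replaced by $E_0K_0/K_0'$ and $F_c$ by $F_cK_c/K_c'$.

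\subsection*{The affine families}

In each of the eleven cases of (A), the relations give $\chi_{ii}=q^{2d_i}$ for some $q$, where the $d_i$ symmetrise the Cartan matrix. (For $D_3^{(2)}$ use $\zeta=q_1^2q_2^2$.) So $\chi$ agrees, up to the signs just discussed, with the bicharacter of a quantum affine algebra. For $q$ not a root of unity, that algebra has a simple finite-dimensional module $Z$ of dimension greater than one \cite{CP,Her}. After rescaling the $F_i$, $Z\ot Z^*$ is a non-trivial double module. As $\vartheta=\zeta^{2+\sum\ell_c}$, Lemma~\ref{l:R} applies to any non-trivial composition factor.

\subsection*{The families $(2,1)$, $(2,2)$, $(2,1,1)$ and $(1,1,1,1)$ with $\zeta=-1$}

Split the colours into two groups, as in the two-colour models of \cite{Gr}. The first group is $\{1\}$, except in the last case. There it is $\{1,2\}$, and we may take $q_1=q_2=q_3^{-1}=q_4^{-1}$. Write $N=N'+N''$ accordingly. Let $Z=V_{N'}\oplus V_{N''}$, with highest and lowest vectors $a_\pm$ and $b_\pm$. If $Ta_\pm=u^{\mp1}a_\pm$, then $Tb_\pm=-u^{\pm1}b_\pm$ because $\zeta=-1$. On the other weight vectors $T^2=1$. Put
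\begin{equation}\label{vec}
E_0a_+=b_-,\quad E_0b_+=a_-,\quad F_0b_-=(u-u^{-1})a_+,\quad F_0a_-=(u-u^{-1})b_+,
\end{equation}
and let $E_0,F_0$ kill the other weight vectors. Then $[E_0,F_0]=T-T^{-1}$, and the products of $E_0$ with $F_c$, and of $F_0$ with $E_c$, vanish. So $Y=Z\ot Z^*$ is a non-trivial double module.

For $(2,1)$ and $(2,1,1)$ we have $\vartheta=q_1^{-4}$, and Lemma~\ref{l:R} applies. For $(2,2)$ and $(1,1,1,1)$, the map $\beta_i\mapsto\chi_{ii}$ is a character of $Q$. So $Y^{**}\cong Y$, and $Y\ot Y^*$ is self-dual. Its lexicographically highest weight is non-zero and has multiplicity one. The weights of a double module are symmetric under $\lambda\mapsto-\lambda$, so the composition factor containing this weight is self-dual. Lemma~\ref{l:R} applies to it.

\subsection*{The eleven-state and eighteen-state models}

These are case (C), with $k=2$, and the entry $(1,1,1)$ of (B), with $k=3$. In both, $\prod_cq_c=\zeta^2$. An edge is empty, or carries one strand of every colour, or carries two symmetrised strands of one colour. The construction is modelled on that of \cite{BFKL}.

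Take basis vectors $x_\lambda$ of weights $\lambda\in\{\pm1\}^k\cup\{\pm\beta_c\}$, and $y_0,\dots,y_k$ of weight zero. Put $g_0=1$, $g_c=q_c-q_c^{-1}$, and
\[
D_{00}=\zeta-\zeta^{-1},\qquad D_{0c}=g_c,\qquad D_{c0}=1,\qquad D_{cd}=\delta_{cd}(q_c+q_c^{-1}).
\]
On the cube $\{\pm1\}^k$, let $E_c$ raise the $c$th sign with coefficient 1. The other non-zero matrix elements are
\[
E_ix_{-\beta_i}=y_i,\quad E_iy_j=D_{ij}x_{\beta_i},\quad
E_0x_{\beta_c}=g_cx_{\beta_c+\beta_0},\quad E_0x_{-\beta_c-\beta_0}=x_{-\beta_c}.
\]
Let $F_i$ be $g_i$ times the conjugate of $E_i$ by the involution $x_\lambda\leftrightarrow x_{-\lambda}$.

The relations among the $E_c,F_d$ are immediate. For reasons of weight, $[E_0,F_c]$ need only be checked on $x_{\beta_c}$ and $x_{-\beta_0}$. There it vanishes by the choice of $D_{0c}$ and $D_{c0}$. The relation for $[E_0,F_0]$ is immediate on $y_j$, $x_{\beta_0}$ and $x_{\beta_c}$. On $x_{\beta_1+\beta_0}$ it requires $\zeta q_1^{-1}-\zeta^{-1}q_1$ to equal $g_1$ if $k=3$, and $g_1-g_2$ if $k=2$. The first holds as $\zeta=-1$. The second follows from $q_2=\zeta^2q_1^{-1}$ and $1+\zeta+\zeta^2=0$. The remaining relations follow by symmetry, so this is a double module $X$.

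The determinant of $D$ is $g_1g_2g_3$ for $k=3$, and $(\zeta-\zeta^{-1})(1+q_1/q_2+q_2/q_1)$ for $k=2$. It is non-zero, so every non-zero submodule contains some $x_\lambda$. Any $x_\lambda$ generates $X$, so $X$ is simple.

Define a non-degenerate symmetric form by $\langle x_\lambda,x_{-\lambda}\rangle=1$ on the cube, $\langle x_{\beta_c},x_{-\beta_c}\rangle=g_c$ and $\langle y_i,y_j\rangle=g_iD_{ij}$. Each $E_i$ is symmetric, so $X^*$ is $X$ with $E_i$ replaced by $-E_iK_i$. Let $G(\lambda)=\prod_cq_c^{\lambda_c^2/4}$, with $q_c^{1/2}=\tau_c^{-1}$. Then $-E_iK_i=-G(\beta_i)^{-1}GE_iG^{-1}$. The product of the scalars $-G(\beta_i)^{-1}$ along the relation $2\beta_0+\sum_c\beta_c=0$ is $(-1)^k\zeta^{-3}=1$. They thus form a character of $Q$, and can be conjugated away. So $X^*\cong X$ over the $E_i$. By Step~1 above, the $E_i$ and the grading determine the $F_i$. Hence $X$ is self-dual, and Lemma~\ref{l:R} applies.

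\subsection*{The family $(1,1)$ with $\zeta=-1$}

Here $q_1=q_2^{-1}=r^2$, $\tau_1=r^{-1}$ and $\tau_2=-r$; the Cartan data are those of $sl(2|2)$. Take $V=V_{(1,0)}\oplus V_{(0,1)}$ with $J=E_0$ as in \eqref{vec}. This is a simple $\cA$-module, and the tiles are those of the $C_2^{(1)}$ model.

Let $1_{cd}$ and $\pi_{cd}$ be the identity and the flip on a strand of colour $c$ followed by one of colour $d$. Let $e_{dc}$ be the cap of colour $c$ followed by the cup of colour $d$. The cap takes the values $1$ on $(+,-)$ and $-q_c$ on $(-,+)$, and the cup is $(-,+)-q_d^{-1}(+,-)$. For arbitrary $x,y\in\C$ put
\[
v=ry,\qquad v'=\frac{y+x/z-xz}{r},\qquad u=\frac{v-v'/r^2}{z+1/z},
\]
and
\begin{align*}
\Rc={}&x(1_{12}+1_{21})+v\,\pi_{12}+v'\pi_{21}+(y+x/z)1_{11}+(xz-y)1_{22}\\
&+u(e_{21}-r^2e_{12})+r(v-u/z)e_{11}+r(uz-v)e_{22}.
\end{align*}
Applying both sides to the sixteen basis vectors verifies \eqref{DH}. For $x=0$ and $y=1$, the limit $z\to0$ is
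\[
r\pi_{12}+r^{-1}\pi_{21}+(1_{11}+r^{-2}e_{11})-(1_{22}+r^2e_{22}),
\]
which is invertible. So this is a holomorphic model, although holomorphicity leaves the ratio $x/y$ free at each angle. The proof of the theorem is complete.

\section{Summary}

For generic loop weights, discrete holomorphicity alone fixes the spin of a loop parafermion, and confines its numbers of legs and the loop weights to eighteen families. No scaling limit is used, and no Yang--Baxter equation or affine symmetry is assumed. The weights constructed in Section~\ref{s:exist} are complex in general, and we make no claim about their positivity or criticality.

The theorem does not cover rational $\kappa$, and the list is not complete there. For example, at $n=-2$ we may take $q=\tau=1$. The flip is then $sl_2$-linear and solves \eqref{DH} for every $J$. Taking $V=V_0\oplus V_N$, with $J$ mapping each summand to the other, gives a holomorphic model for every $N$. The sporadic affine Nichols algebras found by Cuntz \cite{Cu} suggest further solutions at other roots of unity. We leave their classification open.

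\end{document}
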